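\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[Half-sized gaps and clusters of zeros]{Counting half-sized gaps and clusters of zeros of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a fixed primitive Dirichlet $L$-function and any $\delta>0$, the proportion of gaps between zeros that are shorter than $1/2+\varepsilon$ times the mean is $\gg\varepsilon^{4+\delta}$. The estimate is uniform and extends slightly past one half: $\gg T(\log T)^{-3-\delta}$ gaps up to height $T$ are strictly shorter than half the mean. We also show that a positive proportion of runs of two, three and four consecutive gaps have average length below $0.513$, $0.531$ and $0.55$ times the mean, respectively. The proofs use the recently established Riemann Hypothesis for Dirichlet $L$-functions.
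\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:results}

How closely, and how often, the zeros of an $L$-function crowd together is a basic question about their vertical distribution. Fix a primitive character $\chi$ of conductor $Q\ge1$, and list the positive ordinates of the non-trivial zeros of $L(s,\chi)$, with multiplicity, as $\gamma_1\le\gamma_2\le\cdots$. For $r\ge1$ put
$$
\Delta_r(n)=\frac{(\gamma_{n+r}-\gamma_n)\log\gamma_n}{2\pi},
\qquad
\mu_r=\liminf_{n\to\infty}\frac{\Delta_r(n)}r.
$$
The average value of $\Delta_r(n)$ is $r$. Durkan and Pearce-Crump \cite{DPC} proved that $\mu_1\le1/2$. For $\zeta(s)$, on the Riemann Hypothesis, they also showed that $\Delta_1(n)<1/2+\varepsilon$ for an unspecified positive proportion of $n$, for each fixed $\varepsilon>0$.

Throughout we use the fact that every non-trivial zero of $L(s,\chi)$ has real part $1/2$. This is a recent theorem of Alp\"oge, with Claude; see \cite[Theorem~1.1]{Banks}. A reader who prefers not to rely on it may read both of our theorems as conditional on the Riemann Hypothesis for $L(s,\chi)$.

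The first theorem bounds the proportion from below by a power of $\varepsilon$, uniformly down to and a little beyond $\varepsilon=0$.

\begin{theorem}\label{thm:count}
Fix $\chi$, $\delta>0$ and $K\ge0$. For all large $T$, uniformly for $-K/\log T\le\varepsilon\le1$,
$$
\#\left\{n:\gamma_n\le T,\ \Delta_1(n)<\frac12+\varepsilon\right\}
\gg_{\chi,\delta,K}\left(|\varepsilon|+\frac1{\log T}\right)^{4+\delta}T\log T.
$$
In particular, $\gg T(\log T)^{-3-\delta}$ ordinates $\gamma_n\le T$ satisfy $\Delta_1(n)<1/2-K/\log T$.
\end{theorem}

The second theorem shows that nearly the same compression occurs over several gaps in a row.

\begin{theorem}\label{thm:cluster}
Let $\phi_2=1.026$, $\phi_3=1.593$ and $\phi_4=2.2$. For fixed $\chi$, for $r=2,3,4$ and for all large $T$,
$$
\#\{n:T\le\gamma_n\le2T,\ \Delta_r(n)<\phi_r\}\gg_\chi T\log T.
$$
Moreover, $\mu_2<0.513$, $\mu_3<0.531$ and $\mu_4<0.55$.
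\end{theorem}

These values come from a criterion valid for every $r$, Proposition~\ref{prop:criterion}. For $r=1$ it returns the constant $1/2$.

The following earlier results concern $\zeta(s)$ and were proved on the Riemann Hypothesis. Montgomery and Odlyzko \cite{MO} found $\mu_1<0.5179$, and Conrey, Ghosh and Gonek \cite{CGG} found $\mu_1<0.5172$. After several refinements, Inoue \cite{Inoue} reached $0.50895$. Bondarenko and Heap \cite{BH} obtained $\mu_1\le1/2$ independently of \cite{DPC}. Before \cite{DPC}, a positive proportion of gaps was known to lie below $0.6039$ times the mean \cite{BGMM}. A recent preprint of Lamzouri \cite{Lamzouri} also treats the distribution of small gaps; we have not seen its full text.

For $r=2,3,4$, Conrey and Turnage-Butterbaugh \cite{CTB} showed that $\liminf\Delta_r(n)$ is at most $1.126$, $1.831$ and $2.588$, respectively. Bounds uniform in $r$, and bounds for large $r$, appear in \cite{Inoue24,IKT}. Zhao \cite{Zhao} obtained a positive proportion for every $r$ with the constant $r-0.1638\sqrt r$, which is about $1.77$ when $r=2$.

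Our starting point is the idea of Bondarenko and Heap to resonate a quotient of shifted $L$-functions with a M\"obius polynomial. From \cite{DPC} we take the removal of small primes and the use of resonators indexed by fractions, which serve there to produce large gaps. The main additions are a local bound for the residues of the quotient, a M\"obius resonator with nearly optimal fourth moment, and the use of the $r$th root of the quotient.

One expects $\mu_r=0$ for every $r$. We do not prove that $\mu_1<1/2$, since the margin in Theorem~\ref{thm:count} tends to zero. Nor do we obtain a positive proportion at $\varepsilon=0$. Both the margin and the count are smaller than those required in the class number theorem of Conrey and Iwaniec \cite{CI}. If the normalised gaps approach positive half-integers, as in the Alternative Hypothesis \cite{LR}, then $\mu_r\ge1/2$. So $\phi_2$ cannot be lowered by more than $0.026$ without refuting that hypothesis.

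\section{Overview of the proof}\label{sec:overview}

Let $X(z)$ be the completed $L$-function at $1/2+iz$, normalised to be real for real $z$. Put
$$
h=\frac{2\pi\phi}{\log T},\qquad G(z)=\frac{X(z+h)}{X(z)}.
$$
If $\gamma$ is a simple zero and the next zero is at distance at least $h$, the residue $X(\gamma+h)/X'(\gamma)$ of $G$ is nonnegative. We sum the residues against $|R|^2$, where $R$ is a M\"obius polynomial of length about $T$ with no prime factor below about $T^\eta$. When $\phi-1/2\asymp\varepsilon$ and $\eta$ is a small multiple of $\varepsilon$, the sum is negative and of size $\gg T$. To pass $\phi=1/2$, we lengthen $R$ by a constant factor. The resulting off-diagonal terms are controlled by Tao's theorem on two-point correlations \cite{Tao}.

Two difficulties arise in turning this into a count. First, individual residues at close zeros are unbounded. We therefore collect the residues in small rectangles, on whose sides $G$ has bounded moments of every order. H\"older's inequality then bounds the proportion of short gaps from below by roughly the reciprocal of the fourth moment of $R$.

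Second, that fourth moment should be about $\eta^{-4}$, but $R^2$ is too long for the mean value theorem. We delete from $R$ the integers with unusually many prime factors. This hardly changes the residue sum. What remains is an average of products of a short polynomial and a polynomial of small degree in sums over large primes. Its fourth moment is $\ll\eta^{-4-\delta}$.

For Theorem~\ref{thm:cluster}, observe that $\pi^{-1}\arg G$ is a Poisson average of the number of zeros in an interval of length $h$. If that number never exceeds $r$, then $G^{1/r}$ has nonnegative imaginary part below the real axis. With a resonator indexed by fractions, the weighted mean of $G^{1/r}$ tends to a positive multiple of $e^{i\pi\phi/r}I^2$, where $I$ is an explicit series. We choose the parameters so that this has negative imaginary part.

Section~\ref{sec:prelim} contains the moment bounds and a harmonic sum. Section~\ref{sec:begin} sets up the mean value and relates its sign to the number of gaps. We compute it in Section~\ref{sec:mobius} and finish Theorem~\ref{thm:count} in Section~\ref{sec:complete}. Theorem~\ref{thm:cluster} is proved in Section~\ref{sec:clusters}.

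\section{Preliminary lemmas}\label{sec:prelim}

Write $\LL=\log T$, with $T$ large. Implied constants may depend on $\chi$ and on fixed auxiliary functions. Let $\xi_\chi$ be the entire completed $L$-function, multiplied by a constant so as to be real on the critical line, and let $X(z)=\xi_\chi(1/2+iz)$. Sums over $\gamma$ run over all zeros of $X$, with multiplicity.

The function $X$ is real entire of order one and has only real zeros. Its Hadamard product gives, for real $t,v$ and $\alpha>0$,
\begin{equation}\label{eq:hadamard}
\Im\frac{X'}X(t-i\alpha)=\sum_\gamma\frac{\alpha}{\alpha^2+(t-\gamma)^2},
\qquad |X(t+iv)|\ge|X(t)|.
\end{equation}
For $z,z_0$ in the lower half-plane we have $|z_0-\gamma|\le(1+|z-z_0|/|\Im z|)|z-\gamma|$. Subtracting the partial fraction expansions therefore gives
\begin{equation}\label{eq:compare}
\left|\frac{X'}X(z)-\frac{X'}X(z_0)\right|
\le\left(1+\frac{|z-z_0|}{|\Im z|}\right)\frac{|z-z_0|}{|\Im z_0|}
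\left|\frac{X'}X(z_0)\right|.
\end{equation}
We also use the classical bound $(X'/X)(t-i\alpha)\ll\alpha^{-1}\log(|t|+2)$ for $0<\alpha\le2$. The same bound holds for $(L'/L)(1/2+\alpha+it,\chi)$ when $0<\alpha\le1/4$.

Put $\|F\|_q=(T^{-1}\int|F(t)|^q\,dt)^{1/q}$, the integral being over $[T/C_0,C_0T]$. Our estimates hold for every fixed $C_0\ge3$, so translations of $t$ by $o(T)$ are harmless. For a coefficient vector, $\|c\|$ is the $\ell^2$ norm. The mean value theorem says that $\|\sum_{n\le T}c_nn^{-it}\|_2\ll\|c\|$. Applied to a $k$th power, it yields
\begin{equation}\label{eq:gaussian}
\Big\|\sum_{p\le T^{1/k}}d_pp^{-it}\Big\|_{2k}\ll\sqrt k\,\|d\|.
\end{equation}
Finally, let $e_j$ be the $j$th elementary symmetric function of finitely many numbers $z_p$. From $|1+u|\le\exp(\Re u+|u|^2/2)$ and Cauchy's estimate,
\begin{equation}\label{eq:symmetric}
|e_j|\le\varrho^{-j}\exp\Big(\varrho\Big|\sum_pz_p\Big|+\frac{\varrho^2}2\sum_p|z_p|^2\Big)
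\qquad(\varrho>0).
\end{equation}

The first lemma is a variant of the tail bound proved for $\zeta(s)$ by Rodgers \cite{Rodgers}, in the spirit of Soundararajan \cite{Sound}. Set
$$
\NN(t)=\frac1\LL\left|\frac{X'}X\left(t-\frac i\LL\right)\right|.
$$

\begin{lemma}\label{lem:tail}
For each integer $1\le k\le\LL/20$ there is a function $D_k$ with $\|D_k\|_{2k}\ll\sqrt k$ and
$$
\alpha\left|\frac{X'}X(t-i\alpha)\right|\ll k+|D_k(t)|
\qquad(0<\alpha\le k/\LL,\ t\asymp T).
$$
The constants are independent of $k$. Also $\|e^{\NN}\|_q\ll_q1$ for every fixed $q\ge1$.
\end{lemma}
\begin{proof}
Let $x=T^{1/(2k)}$, $\beta=2/\log x=4k/\LL$ and $s=1/2+\beta+it$. Integrating $-(L'/L)(s+w,\chi)$ against $(x^{2w}-x^w)/(w^2\log x)$ gives Selberg's identity (compare \cite[Theorem~14.20]{Titchmarsh})
$$
-\frac{L'}L(s,\chi)=\sum_{n\le x^2}\frac{\Lambda_x(n)\chi(n)}{n^s}
+\frac1{\log x}\sum_{\rho}\frac{x^{2(\rho-s)}-x^{\rho-s}}{(\rho-s)^2}+O(1).
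$$
Here $0\le\Lambda_x\le\Lambda$ and $\rho=1/2+i\gamma$. The error covers the trivial zeros and a possible pole.

By \eqref{eq:hadamard}, the term involving the zeros has modulus at most $\frac12(e^{-2}+e^{-4})|(X'/X)(t-i\beta)|$. By Stirling's formula, $|(X'/X)(t-i\beta)|=|(L'/L)(s,\chi)|+O(\LL)$. Proper prime powers contribute $O(\LL)$. Absorbing the sum over zeros into the left side, we get
$$
\beta\left|\frac{X'}X(t-i\beta)\right|\ll k+|D_k(t)|,\qquad
D_k(t)=\beta\sum_{p\le x^2}\frac{\Lambda_x(p)\chi(p)}{p^{s}}.
$$
The coefficients of $D_k$ have norm $O(1)$, so \eqref{eq:gaussian} bounds $\|D_k\|_{2k}$. For $\alpha\le\beta$, inequality \eqref{eq:compare} gives $\alpha|(X'/X)(t-i\alpha)|\le2\beta|(X'/X)(t-i\beta)|$. This proves the first assertion.

For a suitable constant $C$, the inequality $\NN(t)>Ck$ now forces $|D_k(t)|>k$. This happens on a set of measure at most $T(C'/k)^k$. For $k=\lfloor\LL/20\rfloor$ the function $D_k$ is bounded, so the set is empty. Hence $\int e^{q\NN}dt\ll_qT+T\sum_ke^{qC(k+1)}(C'/k)^k\ll_qT$.
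\end{proof}

\begin{lemma}\label{lem:primes}
Let $\psi$ be smooth with compact support in $(0,\infty)$. For integers $1\le k\le\LL/20$ and for $1/(2\LL)\le\alpha\le k/\LL$,
$$
\Big\|\sum_p\frac{\chi(p)\psi(\alpha\log p)}{p^{1/2+it}}\Big\|_{2k}\ll_\psi k.
$$
\end{lemma}
\begin{proof}
Let $\Phi(w)=\int\psi(v)e^{wv}\,dv/v$, so that $\Phi(w)\ll_Ae^{C|\Re w|}(1+|w|)^{-A}$ with $C=C(\psi)$. Including the proper prime powers $n$, with weight $\Lambda(n)/\log n$, changes the sum by $O(1)$. The enlarged sum equals
$$
-\frac{\alpha}{2\pi i}\int_{\Re w=1/\alpha}\frac{L'}L\left(\frac12+it+\alpha w,\chi\right)\Phi(w)\,dw.
$$
Move the contour to $\Re w=1$. A possible pole contributes $\Phi((1/2-it)/\alpha)\ll T^{C-A}$, and the range $|\Im w|>\sqrt T$ contributes $O(1)$. On the remaining range, Lemma~\ref{lem:tail} gives $\alpha|L'/L|\ll k+|D_k(t+\alpha\Im w)|$. Now apply Minkowski's inequality.
\end{proof}

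For $y\ge1$, let $Y=1+\log y$. Let $\RR$ be the set of squarefree positive integers which are coprime to $Q$ and have no prime factor $p\le y$.

\begin{lemma}\label{lem:rough}
There is $\kappa\asymp1/Y$ such that, uniformly for $y\ge1$ and $v\ge0$,
$$
M(v):=\sum_{n\in\RR,\ n\le e^v}\frac1n=\kappa v+O(1).
$$
\end{lemma}
\begin{proof}
Mertens' estimates give $M(v)\ll1+v/Y$. With $m,n\le e^v$ running over $\RR$, they also give
$$
\sum_n\frac{\log n}n=\sum_m\frac1m\sum_{\substack{y<p\le e^v/m\\p\nmid mQ}}\frac{\log p}p
=\sum_m\frac{v-\log m}m+O(YM(v)).
$$
Here the primes $p\mid m$ cost at most $M(v)\sum_pp^{-2}\log p$. Writing $M_1(v)=\int_0^vM$, we obtain $vM(v)-2M_1(v)=O(v)$ for $v\ge Y$. Thus $(M_1/v^2)'=O(v^{-2})$, and $M_1(v)=\kappa v^2/2+O(v)$ for some $\kappa$. Substituting back gives the formula for $v\ge Y$. The Euler product shows that $\kappa=\lim_{s\downarrow0}s\sum_{n\in\RR}n^{-1-s}\asymp1/Y$. For $v<Y$, both $M(v)$ and $\kappa v$ are $O(1)$.
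\end{proof}

\section{Beginning the proof}\label{sec:begin}

Let $\phi\asymp1$, $h=2\pi\phi/\LL$ and $G(z)=X(z+h)/X(z)$. In the lower half-plane, define powers of $G$ by means of $\log G(z)=\int_0^h(X'/X)(z+v)\,dv$. For $0<\nu\le1$, $\Re z\asymp T$ and $-2\le\Im z\le-1$, the Euler product gives
$$
G(z)^\nu=e^{i\nu\theta(z)}\sum_{k\ge1}g_\nu(k)\chi(k)k^{-iz}.
$$
Here $g_\nu$ is the exponential, under Dirichlet convolution, of $\nu g$, where
$$
g(k)=\frac{\Lambda(k)(k^{-ih}-1)}{\sqrt k\log k}\quad(k\ge2),\qquad g(1)=0.
$$
So $g_\nu$ is multiplicative, $g_\nu(p)=\nu(p^{-ih}-1)/\sqrt p$, and $\sum_k|g_\nu(k)|/k\ll1$. The function $\theta$ comes from the factor $\xi_\chi/L$. It is analytic within distance $T/4$ of $[T,2T]$, and there $\theta(z)=\pi\phi+O(1/\LL)$ by Stirling's formula.

Fix a smooth $w_1\ge0$ with integral one and support in $[5/4,7/4]$. Put
$$
w(z)=\frac1{\sqrt\pi}\int w_1(u/T)e^{-(z-u)^2}du,\qquad
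\widehat w_1(\xi)=\int w_1(u)e^{-iu\xi}du.
$$
Then $w$ is entire and positive on the real line. For $|\Im z|\le1$ we have $w^{(j)}(z)\ll_jT^{-j}$. If also $\Re z\notin[9T/8,15T/8]$, then $w^{(j)}(z)\ll_je^{-T-|\Re z|}$.

Let $c=(c_q)$ be finitely supported on reduced positive fractions $q=m/n$ with $(mn,Q)=1$, and let $\chi(q)=\chi(m)\overline{\chi(n)}$. Define
$$
R_c(z)=\sum_qc_q\chi(q)q^{-iz},\qquad R_c^*(z)=\overline{R_c(\overline z)}.
$$
For $0\le\alpha\le1$, the mean value to be studied is
$$
\BB(c,c')=\frac1T\int_{T-i}^{2T-i}G(z-i\alpha)^\nu R_c(z)R_{c'}^*(z)w(z)\,dz.
$$

\begin{proposition}\label{prop:mean}
We have
\begin{equation}\label{eq:expansion}
\BB(c,c')=\sum_{k,q,q'}g_\nu(k)k^{-\alpha}\chi(k)\chi(q)\overline{\chi(q')}\,c_q\overline{c'_{q'}}\,J\Big(\log\frac{kq}{q'}\Big),
\end{equation}
where, for every fixed $A>0$,
\begin{align}
J(\xi)&\ll_Ae^{-\xi}\big((1+T|\xi|)^{-A}+T^{-A}\big),\label{eq:Jbound}\\
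J(\xi)&=e^{i\nu\pi\phi}\,\widehat w_1(T\xi)e^{-\xi^2/4}+O(1/\LL)\qquad(|\xi|\le1).\label{eq:Jmain}
\end{align}
Suppose that $\nu=1$ and $\alpha=0$, and that $c,c'$ are supported on integers up to $N$, where $\sqrt T\le N\le T^2$. Then
\begin{equation}\label{eq:diagonal}
\BB(c,c')=J(0)\sum_n(g_1*c)_n\overline{c'_n}+O\big((N/T)^2\|c\|\|c'\|\big),
\end{equation}
and the first term on the right is $O(\|c\|\|c'\|)$.
\end{proposition}
\begin{proof}
Termwise integration gives \eqref{eq:expansion} with
$$
J(\xi)=\frac1T\int_{T-i}^{2T-i}e^{i\nu\theta(z-i\alpha)}w(z)e^{-iz\xi}\,dz.
$$
On this segment $|e^{-iz\xi}|=e^{-\xi}$. The $j$th derivative of the rest of the integrand is $O(T^{-j})$, and it is $O(e^{-T})$ at the endpoints. Repeated integration by parts, when $|\xi|\ge1/T$, proves \eqref{eq:Jbound}. For \eqref{eq:Jmain}, replace $\theta$ by $\pi\phi$, complete the line of integration and move it to the real axis.

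Now take the integer case. Since $|g(k)|\le h\Lambda(k)/\sqrt k$, Cauchy's inequality gives
$$
\sum_{m\le2N}|(g*c)_m|^2\le h^2\sum_{m\le2N}\log m\sum_{k\mid m}\frac{\Lambda(k)}k|c_{m/k}|^2\ll\|c\|^2.
$$
So convolution with $g$ has norm $O(1)$ on sequences indexed by $m\le2N$, as in \cite{DPC}. The same follows for its exponential. Thus $a=g_1*c$ satisfies $\sum_{m\le2N}|a_m|^2\ll\|c\|^2$, which bounds the diagonal.

Write \eqref{eq:expansion} as $\sum_{m,n}a_m\overline{c'_n}\chi(m)\overline{\chi(n)}J(\log(m/n))$. The pairs with $m\notin[n/2,2n]$, together with the term $T^{-A}$ in \eqref{eq:Jbound}, contribute
$$
\ll T^{-A}\sum_m\frac{|a_m|}m\sum_nn|c'_n|\ll T^{3-A}\|c\|\|c'\|.
$$
Up to this error, each remaining pair contributes
\begin{equation}\label{eq:near}
\ll|a_m||c'_n|(1+T|m-n|/n)^{-A}.
\end{equation}
Apply Cauchy's inequality for each value of $m-n\ne0$, and sum over these values. This proves \eqref{eq:diagonal}.
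\end{proof}

From here until Section~\ref{sec:clusters}, we take $\nu=1$, $\alpha=0$ and $1/4\le\phi\le1$.

\begin{proposition}\label{prop:count}
Let $c$ be supported on integers up to $T^2$, with $|c_n|\le1$. Suppose that $\Im\BB(c,c)\le-1$, and that $\|R_c(\cdot+iv)\|_4\le W$ for $|v|\le2/\LL$, where $W\ge1$. Then, for every $\delta>0$,
$$
\#\{n:T\le\gamma_n\le2T,\ \gamma_{n+1}-\gamma_n<h\}\gg_\delta W^{-4-\delta}\,T\LL.
$$
\end{proposition}
\begin{proof}
We begin by finding vertical cuts on which $G$ is not too large. For $0\le j\le T\LL-1$, let $t_j=T+j/\LL$ and $z_j=t_j-i/\LL$. For $|z-z_j|\le10/\LL$, the Hadamard product gives
\begin{equation}\label{eq:local}
\log\left|\frac{X(z)}{X(z_j)}\right|
=\Re\Big((z-z_j)\frac{X'}X(z_j)\Big)+\sum_\gamma\big(\log|1+u_\gamma|-\Re u_\gamma\big),
\qquad u_\gamma=\frac{z-z_j}{z_j-\gamma}.
\end{equation}
The first term is $O(\NN(t_j))$. Put $d_\gamma=(\LL|z_j-\gamma|)^{-2}$. Then $\sum_\gamma d_\gamma\le\NN(t_j)$ by \eqref{eq:hadamard}.

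Each summand in \eqref{eq:local} is at most $|u_\gamma|^2/2\ll d_\gamma$. When $|\Im z|=1/\LL$ we have $|1+u_\gamma|\asymp1$, so the summand is $O(d_\gamma)$ in absolute value. Its absolute value also has mean $O(d_\gamma)$ over real $z\in(t_j,t_{j+1})$. For $|z_j-\gamma|>20/\LL$ this follows from Taylor's theorem. For the other zeros, $d_\gamma\asymp1$ and the logarithmic singularity is integrable.

Hence there is $x_j\in(t_j,t_{j+1})$ with $|X(x_j)|\ge e^{-C\NN(t_j)}|X(z_j)|$. By \eqref{eq:hadamard}, this lower bound persists on the vertical line through $x_j$. Let $\mathcal C_j$ be the boundary of the rectangle with vertices $x_j\pm i/\LL$ and $x_{j+1}\pm i/\LL$. By \eqref{eq:compare}, $\NN(t)\asymp\NN(t_j)$ for $t_j\le t\le t_{j+1}$. Bounding $X(z+h)$ from above and $X(z)$ from below, and enlarging $C$, we find
$$
|G(z)|\le e^{C\NN(t_j)}\qquad(z\in\mathcal C_j).
$$

Let $I_j$ be the sum of the residues of $GR_cR_c^*w$ inside $\mathcal C_j$. Then
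$$
|I_j|\ll\LL^{-1}e^{C\NN(t_j)}\max_{\mathcal C_j}|R_c|^2.
$$
When the contour integrals are added, the inner vertical sides cancel. The integrand is real on the real axis, so the upper and lower sides give conjugate integrals. Move the lower side to $\Im z=-1$. The pieces near $\Re z=T$ and $\Re z=2T$ are negligible, since there $w\ll e^{-T}$ and the other factors are $T^{O(1)}$. Therefore
$$
\sum_jI_j=\frac T\pi\Im\BB(c,c)+o(1)\le-\frac T4.
$$

Call $j$ bad if $\mathcal C_j$ encloses some $\gamma_n$ with $\gamma_{n+1}-\gamma_n<h$. If $j$ is not bad, every enclosed zero $\gamma$ is simple and $X$ does not vanish on $(\gamma,\gamma+h)$. Then $X(\gamma+h)/X'(\gamma)\ge0$, and so $I_j\ge0$. It follows that $\sum_{j\text{ bad}}|I_j|\ge T/4$.

By Lemma~\ref{lem:tail}, $\sum_je^{qC\NN(t_j)}\ll_qT\LL$. By subharmonicity,
$$
\sum_j\max_{\mathcal C_j}|R_c|^4\ll\LL^2\int_{-2/\LL}^{2/\LL}\int_{T-1}^{2T+1}|R_c(t+iv)|^4\,dt\,dv\ll W^4T\LL.
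$$
If there are $\beta T\LL$ bad indices, H\"older's inequality gives $1\ll_q\beta^{1/2-1/q}W^2$. Taking $q$ large in terms of $\delta$ completes the proof.
\end{proof}

\section{Evaluating the M\"obius sums}\label{sec:mobius}

With $y$, $Y$ and $\RR$ as in Lemma~\ref{lem:rough}, set
\begin{equation}\label{eq:b}
b_n=\frac{\mu(n)}{n^{1/2+ih}}\quad(n\in\RR,\ n\le N),\qquad b_n=0\quad\text{otherwise}.
\end{equation}
We write $N=T^\vartheta$ with $1/2\le\vartheta\le2$, and $\eta=Y/\LL\le1$. Then $\|b\|^2\ll1/\eta\le\LL$.

We need one case of Tao's theorem \cite[Corollary~1.5]{Tao}. Let $f=\mu\chi$, let $j\ne0$ be a fixed integer, and let $\omega=\omega(U)\le U$ tend to infinity. Then
\begin{equation}\label{eq:tao}
\sum_{U/\omega<n\le U}\frac{f(n+j)\overline{f(n)}}n=o(\log\omega)\qquad(U\to\infty).
\end{equation}
The hypothesis there is that $\sum_{p\le U}(1-\Re f(p)\overline{\chi'(p)}p^{-it})/p\to\infty$, uniformly for $|t|\le AU$, for each fixed character $\chi'$ and each fixed $A$. For $f=\mu\chi$ this is a standard consequence of the Vinogradov--Korobov zero-free region.

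\begin{proposition}\label{prop:negative}
We have $\Im\BB(b,b)\le-2$ in each of the following situations.

\textup{(i)} $T$ is large, $(\log\LL)^2/\LL\le\varepsilon\le1/4$, and
$$
\phi=\frac{1+\varepsilon}2,\qquad N=\frac T\LL,\qquad\eta=c_1\varepsilon,
$$
where $c_1>0$ is a suitable constant depending only on $\chi$.

\textup{(ii)} $K\ge0$ is fixed, $H$ is a suitable constant depending on $\chi$ and $K$, and
$$
\phi=\frac12-\frac K\LL,\qquad N=HT,\qquad y=1.
$$
In this case the assertion is that, for every large $U$, the inequality holds for some $T\in[U/\log\log U,U]$.
\end{proposition}
\begin{proof}
As in \cite{BH}, the quotient $\zeta(s+ih)/\zeta(s)$ turns $1/\zeta(s+ih)$ into $1/\zeta(s)$. Since the support of $b$ is closed under taking divisors, $a=g_1*b$ satisfies $a_n=\mu(n)/\sqrt n$ on that support. By \eqref{eq:Jmain}, Lemma~\ref{lem:rough} and partial summation, the diagonal term in \eqref{eq:diagonal} has imaginary part
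\begin{equation}\label{eq:sines}
\Im\Big(e^{i\pi\phi}\kappa\int_0^{\log N}e^{ihv}dv\Big)+O(1)
=\frac{2\kappa}h\sin(\pi\phi\vartheta)\sin\big(\pi\phi(1+\vartheta)\big)+O(1).
\end{equation}
The error is uniform in $y$, $N$ and $\phi$.

In case (i), $\phi(1+\vartheta)=1+\varepsilon+o(\varepsilon)$. The product of the sines is therefore at most $-\varepsilon/2$, while $\kappa/h\asymp1/\eta$. The error in \eqref{eq:diagonal} is $O(1/\LL)$. The claim follows when $c_1$ is small enough.

In case (ii), $\phi(1+\vartheta)=1+(\frac12\log H-2K+o(1))/\LL$. So \eqref{eq:sines} equals $-\kappa(\log H-4K)+O(1)$, and we fix $H$ to make this at most $-4$. Let $\mathcal O(T)$ be the off-diagonal part of $\BB(b,b)$. It remains to find $T$ with $\Im\mathcal O(T)\le2$.

Since $y=1$, we have $a_m=\mu(m)/\sqrt m$ for every $m\le N$ coprime to $Q$. For $m>N$, the divisor bound gives $a_m\ll m^{-1/2+o(1)}$, and by \eqref{eq:near} these $m$ contribute $o(1)$. Let $Z$ be a large constant and write $m=n+j$. Again by \eqref{eq:near}, the remaining terms with $n\le T/Z$ or $|j|>Z$ contribute $O(H^2/Z)$.

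For all other terms, $n^{ih}=-1+o(1)$, and \eqref{eq:Jmain} gives $J(\log(m/n))=i\widehat w_1(Tj/n)+o(1)$. Hence
$$
\mathcal O(T)=-i\sum_{0<|j|\le Z}\ \sum_{T/Z<n\le HT}\frac{f(n+j)\overline{f(n)}}n\,\widehat w_1\Big(\frac{Tj}n\Big)+O\Big(\frac{H^2}Z\Big)+o(1).
$$
Fix $Z$ so that the first error term has modulus at most $1/2$. Let $\omega=\log\log U$, and integrate the inner sum against $dT/T$ over $[U/\omega,U]$. The result is
$$
\int_{1/H}^Z\widehat w_1(jx)\frac{dx}x\sum_{U/\omega<n\le U}\frac{f(n+j)\overline{f(n)}}n+O_{H,Z}(1),
$$
which is $o(\log\omega)$ by \eqref{eq:tao}. The logarithmic average of $\Im\mathcal O(T)$ over $[U/\omega,U]$ is therefore at most $1/2+o(1)$, and a suitable $T$ exists.
\end{proof}

\section{Completing the small-gap proof}\label{sec:complete}

We now replace $b$ by a nearby vector with a small fourth moment. Limiting the number of prime factors in separate ranges is a familiar device in the theory of moments; see \cite{Harper,RS}.

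Let $S$ be the smooth step function which is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, and has derivative proportional to $\exp(-1/(x(1-x)))$ in between. Its derivatives satisfy $S^{(j)}\ll C^jj!^2$. Integration by parts therefore gives a constant $c_2>0$ with
\begin{equation}\label{eq:gevrey}
\int S'(x)e^{sx}dx\ll e^{-c_2\sqrt{|s|}}\qquad(|\Re s|\le2).
\end{equation}

\begin{proposition}\label{prop:fourth}
Let $0<\delta<1$, and let $b$ be as in \eqref{eq:b}, with $\eta$ sufficiently small in terms of $\delta$. There is a vector $c$ with $|c_n|\le|b_n|$ such that
$$
\|c-b\|\ll\eta,\qquad\|R_c(\cdot+iv)\|_4\ll_\delta\eta^{-1-\delta}\quad(|v|\le2/\LL).
$$
\end{proposition}
\begin{proof}
Let $k$ be the power of two with $30\log(1/\eta)\le k<60\log(1/\eta)$. Since $\eta\ge1/\LL$, we have $k\ll\log\LL$. Put
$$
y_1=T^{1/k},\qquad j_1=\lfloor k/3\rfloor,\qquad j_2=\lfloor k/\log k\rfloor,
\qquad F(x)=S(x+1)\,S\Big(\frac{\vartheta-x}{\eta^3}\Big).
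$$
Then $y_1>y$, because $\eta$ is small. Define $c_n=b_nF(\log n/\LL)$ if $n$ has at most $j_1$ prime factors up to $y_1$ and at most $j_2$ prime factors above $y_1$. Otherwise let $c_n=0$.

\emph{The distance from $b$.} We use Rankin's trick, giving weight $e$ to each prime up to $y_1$ for the first condition, and weight $\sqrt k$ to each prime above $y_1$ for the second. The discarded integers contribute to $\|c-b\|^2$ at most
$$
e^{-k/3}\prod_{y<p\le T^2}\Big(1+\frac ep\Big)
+e^{-k/2}\prod_{y<p\le y_1}\Big(1+\frac1p\Big)\prod_{y_1<p\le T^2}\Big(1+\frac{\sqrt k}p\Big).
$$
This is $\ll\eta^{10-e}+\eta^{-1}\exp(-k/2+O(\sqrt k\log k))\ll\eta^2$.

The factor $F$ affects only those $n$ with $NT^{-\eta^3}<n\le N$. By the upper bound sieve, an interval of length $x\ge y$ contains $O(x/Y)$ elements of $\RR$. So these $n$ contribute $\ll\eta^3\LL/Y=\eta^2$.

\emph{Separating the primes.} Fix a smooth $\psi\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\psi(2^{-j}u)=1$ for $u>0$. Let
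$$
\Psi(p)=\sum_{1\le2^j\le2k}\psi\big(2^{-j}k\log p/\LL\big).
$$
Then $\Psi=1$ on $[y_1,T^2]$, and $\Psi$ is supported in $[\sqrt{y_1},T^4]$.

Let $R_1(t)$ be the sum of $\mu(n)\chi(n)n^{-1/2-it}$ over those $n\in\RR$ which have at most $j_1$ prime factors, none exceeding $y_1$. Let $R_2(t)=\sum_{j\le j_2}(-1)^je_j(t)$, where the $e_j$ are the elementary symmetric functions of the numbers $\Psi(p)\chi(p)p^{-1/2-it}$ with $p>y_1$.

Write $F(x)e^{v\LL x}=\int\Phi_v(u)e^{-iux}du$. Since $F$ removes every $n>N$,
\begin{equation}\label{eq:separate}
R_c(t+iv)=\int\Phi_v(u)\,(R_1R_2)(t+h+u/\LL)\,du.
\end{equation}
One integration by parts and \eqref{eq:gevrey} give $\Phi_v(u)\ll(1+|u|)^{-1}\exp(-c_2\sqrt{\eta^3|u|})$. Hence $\int|\Phi_v|\ll k$. Trivially $R_1R_2\ll T^{O(k)}$, so the range $|u|>\sqrt T$ contributes $O(1)$ to \eqref{eq:separate}.

\emph{The small primes.} The polynomial $R_1^3$ has length at most $T$. For $j=2,3$, the mean value theorem gives
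$$
\|R_1\|_{2j}^{2j}\ll\prod_{y<p\le y_1}\sum_{m\ge0}\frac{d_j(p^m)^2}{p^m}\ll\eta^{-j^2},
$$
where $d_j$ is the $j$-fold divisor function. Thus $\|R_1\|_4\ll\eta^{-1}$ and $\|R_1\|_6\ll\eta^{-3/2}$.

\emph{The large primes.} The function $e_1$ is a sum of $O(\log k)$ sums of the kind in Lemma~\ref{lem:primes}, minus the terms with $\sqrt{y_1}\le p\le y_1$. Those terms are covered by \eqref{eq:gaussian}. Hence $\|e_1\|_{2k}\ll k\log k$.

Apply \eqref{eq:symmetric} with $\varrho=j_2/(k+|e_1|)\le1/\log k$, noting that $\sum_{y_1<p\le T^4}1/p\ll\log k$. We obtain
$$
|R_2|\ll k\Big(\frac{e\,(k+|e_1|)}{j_2}\Big)^{j_2}.
$$
Let $q=12/\delta$. For small $\eta$ we have $qj_2\le2k$, and so
$$
\|R_2\|_q\ll k\,(C\log^2k)^{k/\log k}=e^{o(k)}\ll_\delta\eta^{-\delta/4}.
$$

By H\"older's inequality,
$$
\|R_1R_2\|_4\le\|R_1\|_4^{1-\delta}\|R_1\|_6^\delta\|R_2\|_q\ll_\delta\eta^{-1-3\delta/4}.
$$
Apply Minkowski's inequality to \eqref{eq:separate}, and use $k\ll_\delta\eta^{-\delta/4}$.
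\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{proof}
Let $0<\delta<1$, and take either situation in Proposition~\ref{prop:negative}. In case (i), assume also that $\varepsilon\le\varepsilon_0$, a small constant depending on $\chi$ and $\delta$. In case (ii) we have $\eta=1/\LL$. So $\eta$ is small and $N\ll T$ in both cases.

Let $c$ be given by Proposition~\ref{prop:fourth}. By Proposition~\ref{prop:mean},
$$
|\BB(c,c)-\BB(b,b)|\ll\|c-b\|\|b\|\ll\eta^{1/2}.
$$
Hence $\Im\BB(c,c)\le-1$. Proposition~\ref{prop:count}, with $W\asymp\eta^{-1-\delta}$, now supplies $\gg\eta^{4+6\delta}T\LL$ indices $n$ for which
$$
T\le\gamma_n\le2T,\qquad\Delta_1(n)<\phi\,\frac{\log2T}\LL\le\phi+\frac1\LL.
$$

To count up to a given height $T_0$, use case (i) with $T=T_0/2$. For $(\log\LL)^2/\LL\le\varepsilon\le\varepsilon_0$ we have $\phi+1/\LL<1/2+\varepsilon$, and we obtain $\gg\varepsilon^{4+6\delta}T_0\log T_0$ gaps. Larger $\varepsilon$ follow by monotonicity.

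Next use case (ii) with $U=T_0/2$ and with $K+1$ in place of $K$. This gives $\gg T_0(\log T_0)^{-3-7\delta}$ ordinates $\gamma_n\le T_0$ with $\Delta_1(n)<1/2-K/\log T_0$. These gaps are counted for every remaining value of $\varepsilon$. For those values $|\varepsilon|\ll(\log\log T_0)^2/\log T_0$, so the stated bound holds with exponent $4+8\delta$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Clusters of zeros}\label{sec:clusters}

Fix an integer $r\ge1$ and real numbers $\phi>0$, $\ell>0$, $\sigma\ge0$. Put $a=\pi\phi/2$ and $(x)_j=x(x+1)\cdots(x+j-1)$. Define $u_j$, $t_j$ and $I$ by
\begin{equation}\label{eq:series}
\begin{gathered}
\sum_{j\ge0}u_jx^j=\left(\frac{1+(1-1/r)x}{1-(1+1/r)x}\right)^{\ell/r},\\
t_j=\frac{u_ja^j\,(2\sigma+1)_j}{(\sigma+1)_j\,(\ell^2+2\sigma+1)_j},\qquad
I=\sum_{j\ge0}i^jt_j.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:criterion}
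If $\Im(e^{i\pi\phi/r}I^2)<0$, then for all large $T$
$$
\#\{n:T\le\gamma_n\le2T,\ \gamma_{n+r}-\gamma_n<2\pi\phi/\log T\}\gg T\log T.
$$
\end{proposition}

For $r=\ell=1$ and $\sigma=0$ we have $I=e^{ia}\sin a/a$. The condition then reads $\sin2\pi\phi<0$, which holds for $1/2<\phi<1$.

\subsection{Fractions and the limiting mean}

Let $x_n=2\log n/\LL$. Take $0<\eta,\tau<1/2$ and a smooth function $f$ with compact support in $(-1,1)$. Put $\rho(u)=S(u/\eta-1)S(3-u)$. Following the large-gap construction of \cite{DPC}, but with alternating signs, define
\begin{equation}\label{eq:fractions}
c_{m/n}=\frac{f(x_m)\overline{f(x_n)}}{\sqrt{mn}}\prod_{p\mid mn}\big(-\ell\rho(x_p)\big)
\qquad(mn\text{ squarefree}).
\end{equation}
All other coefficients are zero. Every prime that occurs exceeds $T^{\eta/2}$, and each of $m,n$ has at most $1/\eta$ prime factors. In the definition of $\BB$ we now take $\nu=1/r$ and $\alpha=2\tau/\LL$.

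\begin{lemma}\label{lem:fractions}
For fixed $f$ and $\eta$ we have $\|R_c\|_8\ll1$. If $\Im(e^{i\pi\phi/r}I^2)<0$, then $f,\eta,\tau$ can be fixed so that $\Im\BB(c,c)$ tends to a negative limit as $T\to\infty$.
\end{lemma}
\begin{proof}
Write $f(x)=\int\Phi(v)e^{-ivx}dv$. Then
$$
R_c(t)=\iint\Phi(v)\overline{\Phi(v')}\sum_{j\le2/\eta}e_j\,dv\,dv',
$$
where the $e_j$ are the elementary symmetric functions of
$$
-\frac{\ell\rho(x_p)}{\sqrt p}\Big(\chi(p)p^{-i(t+2v/\LL)}+\overline{\chi(p)}\,p^{i(t+2v'/\LL)}\Big).
$$
Taking $\varrho=1/(1+|e_1|)$ in \eqref{eq:symmetric} gives $e_j\ll(1+|e_1|)^j$. For $|v|,|v'|\le\sqrt T$, Lemma~\ref{lem:primes} bounds every fixed moment of $e_1$. The remaining range is negligible, because $e_j\ll T^{O(1)}$ and $\Phi$ decays rapidly. This proves the first claim.

By the support of $f$, there is a fixed $\beta>0$ such that $m,n\le T^{1/2-\beta}$ in \eqref{eq:fractions}. So in \eqref{eq:expansion}, either $q'=kq$ or $|\log(kq/q')|\gg T^{2\beta-1}$. By \eqref{eq:Jbound} with large $A$, the terms of the second kind total $o(1)$.

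If $q'=kq$, there is a unique way to write
$$
q=\frac m{nk_2k_3},\qquad q'=\frac{mk_1k_3}n,\qquad k=k_1k_2k_3^2,
$$
with $mnk_1k_2k_3$ squarefree. The corresponding term is $O(1/(mnk_1k_2k_3^2))$. It involves boundedly many primes, all in $(T^{\eta/2},T^{1/2})$. Over this range, $\sum1/p\ll1$ and $\sum1/p^2=o(1)$. At a cost of $o(1)$ we may therefore take $k_3=1$ and drop the coprimality conditions between the variables.

The sums over $(m,k_1)$ and over $(n,k_2)$ then separate, and they are equal. We get $\BB(c,c)=e^{i\pi\phi/r}\Sigma^2+o(1)$, where
$$
\Sigma=\sum_{m,k\text{ squarefree}}\frac{f(x_m)\overline{f(x_m+x_k)}}{mk}
\prod_{p\mid m}\ell^2\rho(x_p)^2\prod_{p\mid k}\frac\ell r\rho(x_p)\big(1-e^{-2iax_p}\big)e^{-\tau x_p}.
$$
Apply Mertens' estimate to each prime variable. As $T\to\infty$,
\begin{equation}\label{eq:limit}
\Sigma\longrightarrow\iint f(x)\overline{f(x+u)}\,dM_\eta(x)\,dK_{\eta,\tau}(u).
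\end{equation}
Here, with $\exp_*$ denoting the exponential under convolution of measures on $[0,\infty)$,
$$
M_\eta=\exp_*\Big(\ell^2\rho(u)^2\frac{du}u\Big),\qquad
K_{\eta,\tau}=\exp_*\Big(\frac\ell r\rho(u)\big(1-e^{-2iau}\big)e^{-\tau u}\frac{du}u\Big).
$$
Only the restrictions of these measures to $[0,1]$ matter. We may thus omit the factor $S(3-u)$ from $\rho$.

Now let $\eta,\tau\to0$. The Laplace transform of $M_\eta$ at $s>0$, divided by its value at $1$, is
$$
\exp\Big(\ell^2\int_0^\infty\rho(u)^2\big(e^{-su}-e^{-u}\big)\frac{du}u\Big)\longrightarrow s^{-\ell^2}.
$$
By the continuity theorem for Laplace transforms, positive multiples of $M_\eta$ converge vaguely to $x^{\ell^2-1}dx$. Since $(1-e^{-2iau})/u$ is bounded, $K_{\eta,\tau}$ converges in total variation on $[0,1]$ to
$$
K=\exp_*\Big(\frac\ell r\big(1-e^{-2iau}\big)\frac{du}u\Big),
$$
whose Laplace transform is $(1+2ia/s)^{\ell/r}$. Positive multiples of the right side of \eqref{eq:limit} therefore tend to
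$$
\Sigma(f)=\int_0^1\int_{[0,1-x]}f(x)\overline{f(x+u)}\,dK(u)\,x^{\ell^2-1}dx.
$$

Finally, let $f$ tend boundedly and pointwise on $[0,1)$ to $f_0(x)=(1-x)^\sigma e^{-iBx}$, where $B=(1+1/r)a$. Then $\Sigma(f)\to\Sigma(f_0)$. For large $s$, the measure $e^{iBu}dK(u)$ has Laplace transform
$$
\Big(\frac{s-iB+2ia}{s-iB}\Big)^{\ell/r}=\sum_{j\ge0}u_j\Big(\frac{ia}s\Big)^j.
$$
It thus consists of a unit mass at zero and the density $\sum_{j\ge1}u_j(ia)^ju^{j-1}/(j-1)!$. Two beta integrals now give
$$
\Sigma(f_0)=\sum_{j\ge0}\frac{u_j(ia)^j}{(\sigma+1)_j}\int_0^1x^{\ell^2-1}(1-x)^{2\sigma+j}dx
=\frac{\Gamma(\ell^2)\Gamma(2\sigma+1)}{\Gamma(\ell^2+2\sigma+1)}\,I.
$$
The assumed strict inequality survives if we first fix $f$ close to $f_0$ and then fix $\eta$ and $\tau$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Fix $f,\eta,\tau$ as in Lemma~\ref{lem:fractions}. The function $G(z-i\alpha)^{1/r}$ is analytic for $\Im z\le0$, so we may move the integral defining $\BB$ to the real axis. The vertical sides are negligible because $w\ll e^{-T}$ on them. We obtain
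\begin{equation}\label{eq:negative}
-\int_T^{2T}\Im\big(G(t-i\alpha)^{1/r}\big)|R_c(t)|^2w(t)\,dt\gg T.
\end{equation}

Let $N_h(u)$ count the zeros of $X$ in $(u,u+h]$, and let $P(u)=\alpha/(\pi(\alpha^2+u^2))$. By \eqref{eq:hadamard},
$$
\Im\log G(t-i\alpha)=\pi(P*N_h)(t).
$$
Put $E=P*(N_h-r)_+$. The argument of $G(t-i\alpha)^{1/r}$ lies in $[0,\pi+\pi E(t)]$. Consequently
$$
-\Im G(t-i\alpha)^{1/r}\le|G(t-i\alpha)|^{1/r}\min(1,\pi E(t))\le e^{C\NN(t)}\sqrt{\pi E(t)},
$$
where the bound for $|G|$ comes from \eqref{eq:compare}. By Lemmas~\ref{lem:tail} and~\ref{lem:fractions}, $\|e^{C\NN}R_c^2\|_2\ll1$. Cauchy's inequality in \eqref{eq:negative} now yields $\int_T^{2T}E(t)w(t)\,dt\gg T$.

Since $N_h(u)\ll\log(|u|+2)$, the part of the convolution with $u\notin[T,2T-1]$ contributes $O(1)$ to this integral. Hence
$$
\int_T^{2T-1}(N_h(u)-r)_+\,du\gg T.
$$
The integrand is the number of $n$ with $u<\gamma_n\le\gamma_{n+r}\le u+h$. A given $n$ is counted for a set of $u$ of measure at most $(h-(\gamma_{n+r}-\gamma_n))_+$. So $\gg T/h$ indices with $\gamma_n\in[T,2T]$ satisfy $\gamma_{n+r}-\gamma_n<h$.
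\end{proof}

\subsection{Choice of the parameters}

Logarithmic differentiation in \eqref{eq:series} gives $u_0=1$, $u_1=2\ell/r$ and
$$
(j+1)u_{j+1}=\frac2r(\ell+j)u_j+\Big(1-\frac1{r^2}\Big)(j-1)u_{j-1}\qquad(j\ge1).
$$
The table lists our parameters and the resulting terms $t_j$, each correct to within $10^{-5}$. In all cases $t_0=1$.
$$
\begin{array}{c|ccc}
r&2&3&4\\
\phi&1.026&1.593&2.2\\
\ell&1.15&1.35&1.6\\
\sigma&0.1&0.2&0.3\\ \hline
t_1&0.80153&0.81533&0.81793\\
t_2&0.41300&0.41289&0.40250\\
t_3&0.19485&0.23598&0.26623\\
t_4&0.07747&0.11143&0.13866\\
t_5&0.02671&0.04767&0.06934\\
t_6&0.00809&0.01803&0.03040\\
t_7&0.00218&0.00617&0.01234\\
t_8&0.00053&0.00192&0.00456\\
t_9&0.00012&0.00055&0.00156\\
t_{10}&0.00002&0.00014&0.00049\\
t_{11}&0.00000&0.00003&0.00015\\
t_{12}&0.00000&0.00001&0.00004
\end{array}
$$

To bound the tail, note that the logarithm of the fraction in \eqref{eq:series} has nonnegative Taylor coefficients. Since $\ell/r\le1$, comparison with the exponent $1$ gives $0\le u_j\le2(1+1/r)^{j-1}$ for $j\ge1$. In each column, the resulting majorant for $t_{13}$ is below $1.5\cdot10^{-4}$, and the ratio of successive majorants from there on is below $0.26$. Hence $\sum_{j\ge13}t_j<2.1\cdot10^{-4}$.

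\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Summing the columns gives the following values, each with an error of modulus less than $4\cdot10^{-4}$.
$$
\begin{array}{c|cc}
r&I&e^{ia/r}I\\ \hline
2&0.65689+0.63133\,i&-0.00053+0.91109\,i\\
3&0.68230+0.62137\,i&-0.00184+0.92284\,i\\
4&0.70987+0.61011\,i&-0.00291+0.93602\,i
\end{array}
$$
In each case $e^{ia/r}I$ lies in the open second quadrant. Its square $e^{i\pi\phi/r}I^2$ therefore has negative imaginary part. By continuity this remains true for some fixed $\phi<\phi_r$.

For that $\phi$, Proposition~\ref{prop:criterion} gives $\gg T\log T$ indices with $\gamma_n\in[T,2T]$ and $\Delta_r(n)<\phi\log(2T)/\log T$. The last quantity is below $\phi_r$ for large $T$. Letting $T\to\infty$ also gives $\mu_r\le\phi/r<\phi_r/r$.
\end{proof}

\end{document}
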